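\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\hi}{\overline{\sigma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Sharp Central Limit Rates, General Loss Aversion and Multi-Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies repeated choice among arms that share a mean and whose
variances range over a fixed interval. Chen, Epstein and Zhang found the
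large-horizon value when the degree of loss aversion is matched exactly to the
extreme variances. We treat every Lipschitz S-shaped utility index and show
that the value is approached at the optimal rate $n^{-1/2}$. We also determine
the exact rate of the underlying central limit theorem for general Lipschitz
functions. Under bounded third moments it is
$n^{-1/2}(\log n)^{\max\{1/2,\,1-3/\kappa\}}$, where $\kappa$ is an anomalous
exponent of the Barenblatt equation. Under any higher moment it is
$n^{-1/2}(\log n)^{1/2}$. The best earlier bound was $n^{-1/2}\log n$.
\end{abstract}

\section{Introduction}

We study a decision-maker (DM) who pulls one of finitely many arms at each of
$n$ stages. Payoffs have conditional mean zero, and their conditional
variances range between $\lo^2>0$ and $\hi^2$. She maximizes the expectation
of $\varphi(S_n/\sqrt n)$, where $S_n$ is her total payoff. Chen, Epstein and
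Zhang (2023), henceforth CEZ, introduced this problem and solved it in the
limit $n\to\infty$ for the loss averse indices
\begin{equation}\label{cez}
\varphi(x)=\begin{cases}\varphi_1(x-c)&x\ge c\\
-\theta^{-1}\varphi_1(-\theta(x-c))&x<c\end{cases}
\qquad\text{with }\theta=\lo/\hi ,
\end{equation}
where $\varphi_1$ is smooth and concave and $\varphi_1(0)=0$. Their main
theorem is a central limit theorem (CLT) whose limit is a Brownian motion with
volatility $\hi$ below the reference point $c$ and $\lo$ above it.

That theorem leaves two questions. The condition $\theta=\lo/\hi$ ties DM's
tastes to the arms she happens to face, so one would like to drop it. And a
limit is useful at a given horizon only if one knows the size of the error.
Informally, our answers are as follows.

\begin{enumerate}
\item For any Lipschitz index that is convex for losses and concave for gains,
kinked or not, the limit is a Brownian motion whose volatility switches at a
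threshold that moves with the time remaining. The error is $O(n^{-1/2})$, and
so is the loss from following the threshold rule.

\item For arbitrary Lipschitz indices and bounded payoffs, the worst-case
error has exact order $\sqrt{\log n/n}$.

\item If only third moments are bounded, the exact order is
$(\log n)^\beta/\sqrt n$. The exponent $\beta$ equals $1/2$ for moderate values
of $\hi/\lo$. It is always less than $1$, but tends to $1$ as
$\hi/\lo\to\infty$.

\item For the largest probability of reaching a target, the exact order is
$\log n/\sqrt n$.
\end{enumerate}

The closest earlier result is the bound $O(\log n/\sqrt n)$ of Song (2026) for
Lipschitz functions in Peng's CLT. Song leaves open whether the logarithm is
optimal. Item 3 improves that bound under the same hypotheses, and settles the
question for every $0<\lo\le\hi$.

Section \ref{s-bandit} states the results for bandits. Section \ref{s-clt}
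states the CLT and relates it to the literature. Appendix \ref{a-main} proves
the CLT and its sharpness, and Appendix \ref{a-bandit} applies it.

\section{Multi-Armed Bandits}\label{s-bandit}

\subsection{Beliefs, utility and optimization}

There are finitely many arms, with outcomes in a finite set
$\overline\Omega\subset\mathbb R$. Beliefs assign a law for the next outcome to
each arm and each history of actions and outcomes. All these laws have mean
zero. After every history, the smallest and largest of their variances are
$\lo^2$ and $\hi^2$, where $0<\lo\le\hi$. Dependence on history is otherwise
free.\footnote{This excludes the two-armed example of CEZ in which DM does not
know which arm is which, since her predictive variances then lie strictly
between the extremes.} A strategy $s$ induces a law $P^s$ for the outcomes
$X_1,X_2,\dots$. With $S_i=X_1+\dots+X_i$, put
\[
U_n(s)=E_{P^s}[\varphi(S_n/\sqrt n)],\qquad V_n=\sup_sU_n(s).
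\]

Call $\varphi$ \emph{S-shaped} if it is Lipschitz and, for some $c$, convex on
$(-\infty,c]$ and concave on $[c,\infty)$. This covers (\ref{cez}) for every
$\theta>0$. It also allows a kink, and unrelated functional forms for gains and
losses. It does not allow an infinite slope at $c$.

The continuous-time counterpart of the problem has value
\begin{equation}\label{T}
T_t\varphi(x)=\sup_\sigma E\Big[\varphi\Big(x+\int_0^t\sigma_s\,dB_s\Big)\Big],
\end{equation}
where $B$ is a Brownian motion and $\sigma$ ranges over progressively
measurable processes with values in $[\lo,\hi]$. The function
$u(t,x)=T_t\varphi(x)$ is the viscosity solution of the $G$-heat, or
Barenblatt, equation (see Peng 2019)
\begin{equation}\label{pde}
u_t=G(u_{xx}),\quad u(0,\cdot)=\varphi,\qquad
G(a)=\tfrac12(\hi^2a^+-\lo^2a^-).
\end{equation}
It is a classical solution for $t>0$. A \emph{switching curve} is a Borel
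function $b:(0,1]\to[-\infty,\infty]$ such that $u_{xx}(t,x)\ge0$ for $x<b(t)$
and $u_{xx}(t,x)\le0$ for $x\ge b(t)$. Given $b$, let $W^b$ be any weak
solution of\footnote{One exists because the coefficient is Borel, bounded and
bounded away from zero (Krylov 1980, Section 2.6).}
\begin{equation}\label{sde}
dW_s=\big(\hi I_{\{W_s<b(1-s)\}}+\lo I_{\{W_s\ge b(1-s)\}}\big)\,dB_s,
\qquad W_0=0 .
\end{equation}

\subsection{Results}

In this subsection $C$ depends only on $\lo$, $\hi$ and $\overline\Omega$.

\subsubsection{Value}

\begin{thm}\label{t-value}
(i) Every S-shaped $\varphi$ has a switching curve $b$, and
$V=E[\varphi(W_1^b)]$ satisfies
\[
|V_n-V|\le C\Lip(\varphi)/\sqrt n\qquad\text{for all }n\ge2 .
\]
(ii) For all $0<\lo\le\hi$ there is a bandit with at most four arms and no
learning such that $\liminf_n\sqrt n\,(V_n-V)>0$ for every S-shaped
$\varphi\in C^1$ that is not affine.
\end{thm}

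For the index (\ref{cez}), Lemma A.1 of CEZ shows that one may take
$b\equiv c$. Then $W^b$ is their oscillating Brownian motion, and the theorem
gives the exact rate of convergence to their limit. In general $b$ is
determined by (\ref{pde}), and we claim no closed form for it.

\subsubsection{Strategies}

\begin{thm}\label{t-strategy}
(i) Let $\varphi$ be S-shaped. At stage $i+1$, let $s^n$ choose an arm of
variance $\hi^2$ if $S_i/\sqrt n<b(1-i/n)$, and one of variance $\lo^2$
otherwise. Then, for $n\ge2$,
\[
0\le V_n-U_n(s^n)\le C\Lip(\varphi)/\sqrt n .
\]
(ii) Let $\varphi$ be any Lipschitz function, and let $s^n$ choose variance
$\hi^2$ if $u_{xx}(1-i/n,S_i/\sqrt n)>0$ and $\lo^2$ otherwise. Then both $V_n$
and $U_n(s^n)$ lie within $C\Lip(\varphi)\sqrt{\log n/n}$ of $T_1\varphi(0)$.
\end{thm}

Thus every S-shaped DM does well by gambling below a threshold and playing
safe above it. The special feature of (\ref{cez}) is that the threshold stays
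at the reference point.

\section{A Central Limit Theorem}\label{s-clt}

\subsection{Preliminaries}

Let $(X_i)$ be adapted to a filtration $(\cG_i)$, and let $\cP$ be a set of
probability measures. We assume that, for some $\gamma<\infty$, all $Q\in\cP$
and all $i\ge0$,
\begin{equation}\label{mom}
\begin{gathered}
E_Q[X_{i+1}|\cG_i]=0,\qquad
\sigma_i^2:=E_Q[X_{i+1}^2|\cG_i]\in[\lo^2,\hi^2],\\
E_Q[|X_{i+1}|^3\,|\,\cG_i]\le\gamma .
\end{gathered}
\end{equation}

The rates involve one further number. By Kamin, Peletier and V\'azquez (1991)
and Armstrong and Trokhimtchouk (2010, Theorem 1.1), there is a unique
$\kappa>0$ for which $u_t=G(u_{xx})$ has a solution
\begin{equation}\label{selfsim}
-t^{-\kappa/2}\Gamma(x/\sqrt t),\qquad 0<\Gamma(\xi)\le Ce^{-\xi^2/C}.
\end{equation}
The profile $\Gamma$ is $C^2$. Roughly, $\varepsilon^\kappa$ is the probability
that a controller in (\ref{T}) who tries to avoid an interval of length
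$\varepsilon$ ends in it nevertheless. Define
\[
\beta=\max\{\tfrac12,\ 1-\tfrac3\kappa\}.
\]
The exponent $\kappa$ depends only on $\hi/\lo$, and (Appendix \ref{a-kappa})
\begin{equation}\label{kappa}
1\le\kappa\le\hi^2/\lo^2\le(\kappa+1)(2\kappa+1).
\end{equation}
Hence $\beta=1/2$ if $\hi^2\le6\lo^2$, while $\beta>1/2$ if $\hi^2>91\lo^2$,
and $\beta\to1$ as $\hi/\lo\to\infty$.

\subsection{Rectangularity}

CEZ assume that $\cP$ is rectangular, meaning that conditionals taken from
different members can be pasted into a new member. We use only the following
consequence, which we assume from now on. For all $n$ and all bounded
continuous $g_0,\dots,g_{n-1}$,
\begin{equation}\label{rect}
\inf_{Q\in\cP}E_Q\sum_{i<n}\big[G(g_i(S_i))-\tfrac12\sigma_i^2g_i(S_i)\big]=0 .
\end{equation}

This holds under the hypotheses of the CLT in CEZ. By their Lemma 3.1(iv),
each variable $\frac12g_i(S_i)X_{i+1}^2-G(g_i(S_i))$ has conditional upper
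expectation zero given $\cG_i$. By the law of iterated upper expectations,
their Lemma 3.1(iii), the sum has upper expectation zero. Condition
(\ref{rect}) also holds for $\{P^s\}$, because DM can choose an extreme arm
according to the sign of $g_i(S_i)$.

Finally, let $\Theta$ be a set of centered laws with bounded third absolute
moments, whose variances have infimum $\lo^2$ and supremum $\hi^2$. Let
$\cP(\Theta)$ consist of all measures whose one-step conditionals lie in
$\Theta$. It satisfies (\ref{rect}) for the same reason. This is Peng's i.i.d.\
setting, in which Song (2026) works.

\subsection{The theorem}

Write $\TV$ for total variation and $\Phi$ for the standard normal cdf. Put
\[
\Delta_n(\varphi)=\sup_{Q\in\cP}E_Q[\varphi(S_n/\sqrt n)]-T_1\varphi(0),\qquad
F(\xi)=\begin{cases}\frac{2\hi}{\hi+\lo}\Phi(\xi/\hi)&\xi\le0\\[2pt]
1-\frac{2\lo}{\hi+\lo}\Phi(-\xi/\lo)&\xi>0,\end{cases}
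\]
and $\Delta_n^*(c)=\sup_{Q\in\cP}Q(S_n/\sqrt n\ge c)-F(-c)$.

\begin{thm}\label{t-clt}
Assume (\ref{mom}) and (\ref{rect}). There is $C=C(\lo,\hi,\gamma)$ such that
the following hold for all $n\ge2$ and all Lipschitz $\varphi$.

(i) $|\Delta_n(\varphi)|\le C\TV(\varphi')/\sqrt n$. In particular, if $\varphi$
is S-shaped, then it has a switching curve $b$ and
\[
\Big|\sup_{Q\in\cP}E_Q[\varphi(S_n/\sqrt n)]-E[\varphi(W_1^b)]\Big|
\le\frac{4C\Lip(\varphi)}{\sqrt n}.
\]

(ii) $|\Delta_n(\varphi)|\le C\Lip(\varphi)(\log n)^\beta/\sqrt n$.

(iii) If the conditional absolute moments of some order greater than $3$ are
uniformly bounded, then (ii) holds with $1/2$ in place of $\beta$, and with $C$
depending also on that order and that bound.

(iv) $\sup_c|\Delta_n^*(c)|\le C\log n/\sqrt n$.
\end{thm}

None of the four rates can be improved, whatever the variance interval.

\begin{thm}\label{t-sharp}
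Fix $0<\lo\le\hi$. There is a set $\Theta_0$ of at most four laws, with a common
finite support, for which $\cP(\Theta_0)$ has the following properties.

(a) $\liminf_n\sqrt n\,\Delta_n(\varphi)>0$ for every non-affine
$\varphi\in C^1$ with $\TV(\varphi')<\infty$.

(b) $\liminf_n\sqrt{n/\log n}\,\Delta_n(\varphi_n)>0$ for some bounded
$1$-Lipschitz functions $\varphi_n$.

(c) $\liminf_n\sqrt n\,(\log n)^{-1}\Delta_n^*(c)>0$ for every $c$.

\noindent Further, let $\Theta_\gamma$ be the set of all centered laws with
variance in $[\lo^2,\hi^2]$ and third absolute moment at most $\gamma$. If
$\gamma$ is large enough, then for $\cP(\Theta_\gamma)$:

(d) $\liminf_n\sqrt n\,(\log n)^{-\beta}\Delta_n(\varphi_n)>0$ for some bounded
$1$-Lipschitz functions $\varphi_n$.
\end{thm}

Here is the idea behind the exponents. Each of the roughly $\log n$ dyadic
ranges of remaining time contributes an error of order $n^{-1/2}$ times the
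local oscillation of marginal value $u_x$. Under a nearly optimal measure,
$u_x$ is almost a bounded martingale. The squared oscillations are therefore
summable, which gives $\sqrt{\log n}$. With only three moments there is a
second effect. Optimal play enters a well of relative width $1/r$ with
probability $r^{-\kappa}$, so wells can be placed on $r^\kappa$ scales without
interfering. A rare jump to a small reward at the rim of a well earns $r^{-3}$
per scale. Taking $r^\kappa=\log n$ gives $(\log n)^{1-3/\kappa}$.

We end with related work. Convergence to $T_1\varphi(0)$ is Peng's CLT (Peng
2019); for versions with controls or arms see Rokhlin (2015) and Chen, Epstein
and Zhang (2022). For Lipschitz functions, Song (2020) and Fang et al.\ (2019)
obtain $n^{-\alpha/2}$ with an unspecified $\alpha\in(0,1)$. Krylov (2020)
obtains $n^{-1/6}$ and allows $\lo=0$, which we do not; see also Huang and Liang
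(2019). Song (2026) proves that $u_{xx}(t,\cdot)$ has Lipschitz constant
$O(1/t)$ and deduces the rate $\log n/\sqrt n$, with explicit constants. Lemmas
\ref{l-reg} and \ref{l-step} below are essentially a local form of that
estimate and its consequence, and they are our starting point.

The limit $F$ appears in Peng and Zhou (2019) and in Corollary A.3 of CEZ. When
$\lo=\hi$, the rate in (iv) and its sharpness go back to Bolthausen (1982) for
bounded increments, as does the device of state-dependent skewness. In the same
case, (ii) improves the Wasserstein bound $\log n/\sqrt n$ that R\"ollin (2018)
gives for such martingales. In continuous time, McNamara (1983) characterizes
the rewards for which a particular bang-bang volatility is optimal. The
existence of $b$ is an instance of Sturm's principle that diffusion creates no
sign changes. Lemma \ref{l-doubling} is a doubling property of the kind studied
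by Safonov and Yuan (1999), here with the exact exponent.

\appendix

\section{Appendix: Main Proofs}\label{a-main}

We may assume that $n$ is large. Write $L=\log n$, $t_i=n-i$ and $E=E_Q$. Unless
stated otherwise, $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$
depend only on $\lo,\hi,\gamma$. Put $f(x)=\sqrt n\,\varphi(x/\sqrt n)$. This
preserves $\Lip(\varphi)$ and $\TV(\varphi')$, and
\[
\sqrt n\,\Delta_n(\varphi)=\sup_{Q}Ef(S_n)-T_nf(0).
\]
In this appendix,
\[
u(t,x)=T_tf(x),\qquad h=u_x,\qquad w=u_{xx},\qquad v=u_t=G(w),\qquad p=v_x=h_t .
\]
A subscript $i$ on $h,w,v,p$ means evaluation at $(t_i,S_i)$. We use freely the
comparison principle for (\ref{pde}), and the facts that $T_t$ is a monotone
sublinear semigroup and that $G$ and $G^{-1}$ are Lipschitz.

\subsection{Lemmas}

Let $\mathcal C(t,x)=[t/2,t]\times[x-\sqrt t,x+\sqrt t]$.

\begin{lemma}\label{l-reg}
For Lipschitz $f$, the functions $h,w,v,p$ exist and are continuous for $t>0$.
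For some $\alpha=\alpha(\lo,\hi)\in(0,1)$ they satisfy:

(1) $\pm v(t,\cdot)\le T_{t-s}(\pm v(s,\cdot))$ for $0<s\le t$.

(2) If $|v|\le\omega/\sqrt t$ on $\mathcal C(t,x)$, then
$|p(t,x)|\lesssim\omega/t$, and
\[
|p(t,x+y)-p(t,x)|\lesssim\omega t^{-1}(|y|/\sqrt t)^\alpha
\quad\text{for }|y|\le\sqrt t/2 .
\]

(3) If $|u-\ell|\le\omega\sqrt t$ on $\mathcal C(t,x)$, where $\ell$ is an
affine function of the space variable, then the conclusions of (2) hold, and
$|h-\ell'|+\sqrt t\,|w|\lesssim\omega$ at $(t,x)$.
\end{lemma}

\pf We use the one-dimensional interior estimate of Kruzhkov (1967). Suppose
that $z$ is a smooth solution of $z_t=a(t,x)z_{xx}$ in a cylinder, with
$\lo^2/2\le a\le\hi^2/2$. Then, on any smaller cylinder at positive distance
from the parabolic boundary, $z_x$ and its parabolic $\alpha$-H\"older seminorm
are at most $C\sup|z|$. Here $C$ depends only on the cylinders and on
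$\lo,\hi$.\footnote{This is the De Giorgi--Nash estimate for
$(z_x)_t=(a(z_x)_x)_x$, combined with interpolation.}

Approximate $f$ by Gaussian mollification, and approximate $G$ uniformly by
smooth $G_k$ with $G_k(0)=0$ and $\lo^2/2\le G_k'\le\hi^2/2$. The corresponding
solutions are smooth (see Song 2026, Section 2.2) and converge to $u$ by
comparison. For them, $u-\ell$ solves an equation of the above type with
$a=G_k(w)/w$, while $h-\ell'$ and $v$ solve one with $a=G_k'(w)$. Rescale to
$t=1$, and apply the estimate to these three functions in turn on nested
cylinders. By Arzel\`a--Ascoli, $h,w,v,p$ converge locally uniformly, and (2)
and (3) follow. For (1), sublinearity gives
\[
\pm(u(t+\varepsilon,\cdot)-u(t,\cdot))\le
T_{t-s}[\pm(u(s+\varepsilon,\cdot)-u(s,\cdot))].
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. \done

From now on $f$ is $1$-Lipschitz. Then $|h|\le1$ and
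$|u(t,x)-f(x)|\le\hi\sqrt t$, so (3) gives
\begin{equation}\label{global}
\begin{gathered}
|w|+|v|\lesssim t^{-1/2},\qquad |p|\lesssim t^{-1},\\
|p(t,x+y)-p(t,x)|\lesssim t^{-1}\min\{1,|y|/\sqrt t\}^\alpha .
\end{gathered}
\end{equation}
The second-order Taylor remainder of $u(t,\cdot)$ therefore satisfies
\begin{equation}\label{R}
\begin{gathered}
R(t,x,y):=\int_0^y(y-s)\,[w(t,x+s)-w(t,x)]\,ds,\\
|R(t,x,y)|\lesssim\min\{|y|^3/t,\ y^2/\sqrt t\}.
\end{gathered}
\end{equation}
For $0\le i<n$ put
\[
R_i=R(t_i,S_i,X_{i+1}),\qquad \pi_i=G(w_i)-\tfrac12\sigma_i^2w_i\ge0,\qquad
\Pi(Q)=E\sum_{i<n}\pi_i .
\]
Thus $\Pi(Q)$ is the expected cost of using the wrong variances.

\begin{lemma}\label{l-step}
For every $Q$ satisfying (\ref{mom}),
\begin{gather}
E[u(t_i,S_{i+1})|\cG_i]-u(t_i+1,S_i)
=-\pi_i+E[R_i|\cG_i]+O(t_i^{-1-\alpha/2}),\label{step}\\
Ef(S_n)-T_nf(0)=-\Pi(Q)+\sum_{i<n}ER_i+O(1),\label{identity}\\
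|Ef(S_n)-T_nf(0)+\Pi(Q)|\le C_0L .\label{crude}
\end{gather}
\end{lemma}

\pf By (\ref{global}),
$|v(t,x+y)-v(t,x)-p(t,x)y|\lesssim t^{-1-\alpha/2}|y|^{1+\alpha}$. Lemma
\ref{l-reg}(1) then gives $|v(t+s,x)-v(t,x)|\lesssim t^{-1-\alpha/2}$ for
$0\le s\le1$. Hence $u(t+1,x)-u(t,x)=G(w(t,x))+O(t^{-1-\alpha/2})$, and Taylor's
formula yields (\ref{step}). The expected left sides sum to
$Eu(1,S_n)-u(n+1,0)$, which gives (\ref{identity}). Finally,
$E[|R_i|\,|\,\cG_i]\lesssim1/t_i$ by (\ref{R}). \done

Applying (\ref{crude}) at an earlier horizon gives, for every Lipschitz $g$,
\begin{equation}\label{transfer}
Eg(S_i)\le T_ig(0)+CL\Lip(g),\qquad i\le n .
\end{equation}
Call $Q$ \emph{efficient} if $\Pi(Q)\le C_0L$. Any other $Q$ has
$Ef(S_n)<T_nf(0)$, and $\inf_Q\Pi(Q)=0$ by (\ref{rect}). Therefore
\begin{equation}\label{reduce}
\sqrt n\,|\Delta_n(\varphi)|\le C+\sup_{Q\text{ efficient}}\sum_{i<n}E|R_i| .
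\end{equation}

\begin{remark}
Identity (\ref{identity}) does not use third moments. Suppose that they are
replaced by the Lindeberg condition of CEZ. Splitting at $t_i=\varepsilon n$ and
at $|X_{i+1}|=\varepsilon^2\sqrt n$ in (\ref{R}) gives
$\sum E|R_i|\lesssim\sqrt{\varepsilon n}+o(\sqrt n)$, uniformly in $Q$. So the
limit in Theorem \ref{t-clt}(i), without a rate, holds for all S-shaped
$\varphi$ under exactly their hypotheses on $\cP$.
\end{remark}

The next lemma says that marginal value is nearly a martingale.

\begin{lemma}\label{l-energy}
If $Q$ is efficient and $t_k\ge L^6$, then
\[
\Big|Eh_k^2-h_0^2-\sum_{i<k}E[\sigma_i^2w_i^2]\Big|\lesssim1/L .
\]
In particular, $\sum_{i<k}Ev_i^2\lesssim1$.
\end{lemma}

\pf Let $\delta=L^2$, and define
\[
Y^\pm(t,x)=\delta^{-1}[u(t,x\pm\delta)-u(t,x)],\qquad Y_i^\pm=Y^\pm(t_i+1,S_i).
\]
For $i\le k$ we have $|Y_i^\pm|\le1$ and
$|Y_i^\pm\mp h_i|\lesssim\delta/\sqrt{t_i}\le1/L$. Apply (\ref{step}) to $u$ and
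to its translates, whose costs are also nonnegative. This gives
\[
d_i^\pm:=E[Y_{i+1}^\pm-Y_i^\pm|\cG_i]\le e_i:=\delta^{-1}(\pi_i+C/t_i).
\]
Efficiency gives $\sum_{i<k}Ee_i\lesssim1/L$. Since $|Y_i^++Y_i^-|\lesssim1/L$,
telescoping gives $|\sum_{i<k}E(d_i^++d_i^-)|\lesssim1/L$. Now
$|d_i^+|\le3e_i-d_i^+-d_i^-$, so $\sum_{i<k}E|d_i^+|\lesssim1/L$. Expanding
$(Y_{i+1}^+)^2$ and summing, we obtain
\[
Eh_k^2-h_0^2=\sum_{i<k}E(Y_{i+1}^+-Y_i^+)^2+O(1/L).
\]
The function $Y^+$ is an average of translates of $h$. By (\ref{global}),
$|Y_t^+|\lesssim1/t$ and $|Y_x^+-w|\lesssim\delta/t$, and
\[
|Y^+(t,x+y)-Y^+(t,x)-Y_x^+(t,x)y|\lesssim\min\{y^2/t,|y|/\sqrt t\}
\le|y|^{3/2}t^{-3/4}.
\]
So $Y_{i+1}^+-Y_i^+$ differs from $w_iX_{i+1}$ by $O(\delta/t_i+t_i^{-3/4})$ in
$L^2(Q)$. Their second moments then differ by
$O(\delta t_i^{-3/2}+t_i^{-5/4})$, which sums to $O(1/L)$. \done

Fix the notation
\[
N=\kappa+1,\qquad K(\xi)=(1+\xi^2)^{-N-1},\qquad\tau(x)=(1-|x|)^+ .
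\]

\begin{lemma}\label{l-doubling}
(1) There is $C_1$ such that, for $r\ge1$ and $t\ge r^2$,
\[
T_t[\tau(\cdot/r)-C_1r^\kappa\tau](x)\le C(r^2/t)^NK(x/\sqrt t).
\]
(2) Let $Q$ satisfy (\ref{mom}) and let $n/2\le i\le n$. Let the points of
$Z\subset\mathbb R$ be at least $\rho$ apart, and let
$1\le r_z\le r\le\sqrt n/(4\rho)$ for $z\in Z$. Then
\[
\sum_{z\in Z}Q(|S_i-z|\le r_z\rho)\lesssim\sum_{z\in Z}r_z^\kappa\,Q(|S_i-z|<\rho)
+r^{\kappa+2}\Big(\frac L\rho+\frac\rho{\sqrt n}\Big).
\]
(3) There is $\nu>0$ such that, for such $Q$, $\rho\ge n^{1/9}$ and
$0<\lambda\le n^{1/4}$,
\[
Q(\dist(S_n,2\lambda\mathbb Z)\le\rho)\lesssim(\rho/\lambda)^\nu+n^{-1/10}.
\]
\end{lemma}

\pf \textbf{(1)} The function $t^{-N}H(x/\sqrt t)$ is a supersolution of
(\ref{pde}) when
\[
\mathcal LH:=-NH-\tfrac12\xi H'-G(H'')\ge0 .
\]
The operator $\mathcal L$ is superadditive and positively homogeneous. We have
$\mathcal LK/K\to1$ as $|\xi|\to\infty$, and
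$\mathcal L(-\Gamma)=(N-\kappa/2)\Gamma>0$ by (\ref{selfsim}). Hence
$H=K-A\Gamma$ satisfies $\mathcal LH\ge0$ for a large constant $A$.

The function $H-A\Gamma$ is positive outside a compact set. So for some
$s_0\in(0,1)$ and $C'$ we have $-C'\tau\le(H-A\Gamma)(\cdot/\sqrt{s_0})$. Put
$s=r^2-s_0$. Subadditivity and comparison give
\[
T_s(-C'\tau)(x)\le(s_0/r^2)^NH(x/r)-A(s_0/r^2)^{\kappa/2}\Gamma(x/r).
\]
The stochastic integrals in (\ref{T}) have Gaussian tails, so
$T_s[\tau(\cdot/r)](x)\le C''K(x/r)$. Multiply the display by
$C''(r^2/s_0)^{\kappa/2}$ and add. With $C_1=C'C''s_0^{-\kappa/2}$, the result is
\[
T_s[\tau(\cdot/r)-C_1r^\kappa\tau](x)\le C''\big(1+(s_0/r^2)^{N-\kappa/2}\big)H(x/r).
\]
Apply $T_{t-s}$, use the supersolution once more, and note that $H\le K$.

\textbf{(2)} We may take $Z$ finite. Let
\[
g(x)=\sum_z\Big[\tau\Big(\frac{x-z}{2r_z\rho}\Big)
-C_1(2r_z)^\kappa\tau\Big(\frac{x-z}\rho\Big)\Big].
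\]
Then $\Lip(g)\lesssim(r+r^\kappa)/\rho$. By (1), scaling and subadditivity,
\[
T_ig(0)\le C(r^2\rho^2/n)\sum_zK(z/\sqrt i)\lesssim r^2\rho/\sqrt n .
\]
Now apply (\ref{transfer}).

\textbf{(3)} Call the probability $q(\rho)$. If $3\rho\le\lambda$, apply (2) with
$Z=2\lambda\mathbb Z+2\rho$ and $r_z=3$ to get
$q(\rho)\le C[q(3\rho)-q(\rho)]+Cn^{-1/10}$. Thus
$q(\rho)\le\frac C{1+C}q(3\rho)+n^{-1/10}$. Iterate. \done

For a fixed $m\ge3$, on which constants may now depend, define
\[
M(t,x)=\sup_y\frac{\sqrt t\,|v(t,y)|}{(1+|y-x|/\sqrt t)^m},\qquad
M^*(t,x)=\sup_y\frac{\sqrt t\,|v(t,y)|+t\,|p(t,y)|}{(1+|y-x|/\sqrt t)^m},
\]
and $\mu(t)=EM(t,S_{n-t})$ for $t=1,\dots,n$. All three are bounded, by
(\ref{global}).

\begin{lemma}\label{l-max}
(1) Let $s\ge2$. Then $EM^*(s,S_i)\lesssim\mu(\lfloor s/2\rfloor)$ if $s=t_i$,
and also if $m=3$ and $t_i\le s\le n$.

(2) If $Q$ is efficient and $q=\max\{2,\kappa/m\}$, then
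$\mathcal M:=\sum_{t=1}^n\mu(t)/t\lesssim L^{1-1/q}$.
\end{lemma}

\pf \textbf{(1)} Let $s'=\lfloor s/2\rfloor\ge s/4$. By Lemma \ref{l-reg}(1),
\[
|v|\lesssim s^{-1/2}(1+|y-x|/\sqrt s)^mM(s',x)\quad\text{on }\mathcal C(s,y).
\]
Lemma \ref{l-reg}(2) then gives $M^*(s,x)\lesssim M(s',x)$. Put $k=n-s'$, so that
$|k-i|\le4s'$. Each of $M(s',S_i)$ and $M(s',S_k)$ is at most $\Xi^m$ times the
other, where $\Xi=1+|S_k-S_i|/\sqrt{s'}$. If $i\le k$, as when $s=t_i$, then
$E[\Xi^{-m}|\cG_i]\gtrsim1$ by Jensen's inequality. If $i>k$, then
$E[\Xi^3|\cG_k]\lesssim1$ by Burkholder's inequality and (\ref{mom}). In both
cases $EM(s',S_i)\lesssim\mu(s')$.

\textbf{(2)} Fix $\varepsilon\in(0,1)$ and an integer $t$ with
$L^{2\kappa+8}\le t\le n/L^{2\kappa+8}$. Write $S=S_{n-t}$,
$\rho=\varepsilon\sqrt t$ and $e(t)=tEv(t,S)^2$. For $z\in\rho\mathbb Z$ put
\[
a_z=\sqrt t\min_{|y-z|\le\rho}|v(t,y)|\lesssim1,\qquad
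\widetilde M=\sup_za_z(1+|z-S|/\sqrt t)^{-m}.
\]
Then $\sum_za_z^2\,Q(|S-z|<\rho)\le2e(t)$. The mean value theorem gives
$M(t,S)\le C\widetilde M+C\varepsilon M^*(t,S)$, with $C$ independent of
$\varepsilon$.

Let $a\ge1/L$. If $\widetilde M>a$, then some $z$ with $a_z>a$ satisfies
$|S-z|\le r_z\rho$, where $r_z=\varepsilon^{-1}(a_z/a)^{1/m}\le CL/\varepsilon$.
By Lemma \ref{l-doubling}(2) and the range of $t$,
\[
Q(\widetilde M>a)\le C_\varepsilon\sum_{a_z>a}(a_z/a)^{\kappa/m}Q(|S-z|<\rho)
+\frac{C_\varepsilon}L\le C_\varepsilon\Big(\frac{e(t)}{a^q}+\frac1L\Big).
\]
Since $\widetilde M$ is bounded, integrating the smaller of this bound and $1$
gives $E\widetilde M\le C_\varepsilon(e(t)^{1/q}+1/L)$. With (1), we obtain
\[
\mu(t)\le C_\varepsilon\big(e(t)^{1/q}+1/L\big)+C\varepsilon\,\mu(\lfloor t/2\rfloor).
\]
Divide by $t$ and sum. Over the stated range, $\sum e(t)/t\lesssim1$ by Lemma
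\ref{l-energy}, so $\sum e(t)^{1/q}/t\lesssim L^{1-1/q}$ by H\"older's
inequality. The other values of $t$ contribute $O(\log L)$ to $\mathcal M$.
Hence $\mathcal M\le C_\varepsilon L^{1-1/q}+C\varepsilon\mathcal M$. Choose
$\varepsilon$ so that $C\varepsilon\le1/2$. \done

\subsection{Proof of the CLT (Theorem \ref{t-clt})}\label{a-proof}

\textbf{(i)} After scaling and subtracting a linear function, we may assume
that $f$ is $1$-Lipschitz and that the measure $|f''|$ has mass one. Put
$A=6\hi^2$ and
\[
\Psi(t,x)=\Big(1+\frac{x^2}{At}\Big)^{-1/2},\qquad
\Lambda(t,x)=\int\Psi(t,x-z)\,|f''|(dz).
\]
With $f'$ the right derivative,
\[
|f(x+y)-f(x)-f'(x)y|\le|y|\,|f''|\big([x-|y|,x+|y|]\big)
\lesssim|y|\Big(1+\frac{|y|}{\sqrt t}\Big)\Lambda(t,x).
\]
By (\ref{T}), Lemma \ref{l-reg}(3) applies with $\omega=C\Lambda(t,x)$. So
$\sqrt t\,|w|+t|p|\lesssim\Lambda$ everywhere. Also
$\Lambda(t,x+y)\lesssim(1+|y|/\sqrt t)\Lambda(t,x)$. Using the bound on $p$ for
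$|y|\le\sqrt t$, and that on $w$ otherwise, we get
$|R(t,x,y)|\lesssim|y|^3\Lambda(t,x)/t$.

Direct differentiation gives
\[
\Psi_t=\frac{x^2\,\Psi}{2t(At+x^2)},\qquad
\Psi_{xx}=\Big(\frac{3x^2}{(At+x^2)^2}-\frac1{At+x^2}\Big)\Psi ,
\]
and therefore
\[
\Psi_t-G(\Psi_{xx})\ge\frac\Psi{2t}\cdot\frac{x^2/2+\lo^2t}{At+x^2}\gtrsim\frac\Psi t .
\]
Since $|\Psi_{xxx}|\lesssim t^{-3/2}$ and $|\Psi_{tt}|\lesssim t^{-2}$, Taylor's
formula shows that, for every $z$,
\[
E\Psi(t_i,S_i-z)/t_i\le C\big[E\Psi(t_i+1,S_i-z)-E\Psi(t_i,S_{i+1}-z)\big]
+Ct_i^{-3/2}.
\]
The right side has bounded sum because $0<\Psi\le1$. Integrating against
$|f''|(dz)$ gives $\sum E|R_i|\lesssim1$ for every $Q$. Now use (\ref{reduce}).

If $\varphi$ is S-shaped, then $\varphi'$ first rises and then falls, so
$\TV(\varphi')\le4\Lip(\varphi)$. The existence of $b$ and the identity
$T_1\varphi(0)=E[\varphi(W_1^b)]$ are proved in Appendix \ref{a-curve}.

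\medskip\noindent\textbf{(ii)} Take $m=3$. We claim that
\begin{equation}\label{Rmax}
|R(t,x,y)|\lesssim|y|^3\Big(\frac{M^*(t,x)}t+\int_t^\infty\frac{M^*(s,x)}{s^2}\,ds\Big).
\end{equation}
For $y^2\le t$ this follows from the definition of $R$. Let $y^2>t$, and put
\[
\mathcal D(s)=u(s,x+y)-u(s,x)-yh(s,x),
\]
so that $R=\mathcal D(t)-\frac12y^2w(t,x)$. The last term is
$O(|y|^3M^*(t,x)/t)$. For $t\le s\le2y^2$,
\[
|\mathcal D'(s)|=|v(s,x+y)-v(s,x)-yp(s,x)|\lesssim|y|^3s^{-2}M^*(s,x).
\]
For $s\in[y^2,2y^2]$ we also have $|\mathcal D(s)|\lesssim|y|M^*(s,x)$. Averaging
$\mathcal D(t)=\mathcal D(s)-\int_t^s\mathcal D'$ over these $s$ proves
(\ref{Rmax}).

Use (\ref{mom}) in (\ref{Rmax}), sum over $i$, and apply Lemma \ref{l-max}(1). At
most $\min\{s,n\}$ indices have $t_i\le s$, and $M^*$ is bounded. So for
efficient $Q$,
\[
\sum_{i<n}E|R_i|\lesssim1+\mathcal M+\int_2^n\frac{\mu(\lfloor s/2\rfloor)}s\,ds
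\lesssim1+\mathcal M\lesssim L^\beta,
\]
by Lemma \ref{l-max}(2). Now use (\ref{reduce}).

\medskip\noindent\textbf{(iii)} Let the moments of order $3+\eta$ be bounded,
where we may assume $0<\eta\le\alpha$. By (\ref{global}),
$E|R_i|\lesssim E|p_i|+t_i^{-1-\eta/2}$. Take $m=\max\{3,\kappa/2\}$, so that
$q=2$. Since $|p_i|\le M^*(t_i,S_i)/t_i$, Lemma \ref{l-max} gives
$\sum E|R_i|\lesssim\sqrt L$ for efficient $Q$. Now use (\ref{reduce}).

\medskip\noindent\textbf{(iv)} We have $F'>0$ and $G(F'')=-\frac12\xi F'$. The
function $F''$ is Lipschitz, and $F',F'',F'''$ have Gaussian decay. Put
\[
k(\xi)=(1+\xi^2)^{-1},\qquad\mathcal NH=G(H'')+\tfrac12(\xi H)' .
\]
Fix a smooth $H_0>0$ that equals $\xi^{-2}$ for large $|\xi|$ and satisfies
$\mathcal NH_0<0$ at $\xi=-\hi$ and at $\xi=\lo$. (It suffices to make $H_0''$
very negative at these two points.) Then $\mathcal NH_0/k\to-1/2$ as
$|\xi|\to\infty$. For real $A\ne0$, $B$ and $x_0$, define
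\[
U(t,x)=F(\xi)+At^{-1/2}H_0(\xi),\qquad\xi=(x-x_0+B\log t)/\sqrt t .
\]
The second-order Taylor remainders of $F$ and $H_0$ at $\xi$, with increment $y$,
are $O(|y|^3k(\xi))$. For $|y|\le(1+|\xi|)/2$ this follows from the decay of the
third derivatives. For larger $|y|$, bound each term separately. Also
$\xi_t=-\xi/(2t)+Bt^{-3/2}$ and $U_{tt}=O_{A,B}(t^{-2}k)$. So for $t\ge1$, with
$\xi$ evaluated at $(t,S_i)$,
\begin{equation}\label{drift}
\begin{split}
E[U(t,S_{i+1})|\cG_i]&-U(t+1,S_i)=-\widehat\pi_i+\varrho_i+O_{A,B}(t^{-2}k)\\
&+t^{-3/2}\big\{A\big[\tfrac12\sigma_i^2H_0''+\tfrac12(\xi H_0)'\big]-BF'\big\}.
\end{split}
\end{equation}
Here $\widehat\pi_i=t^{-1}[G(F'')-\frac12\sigma_i^2F'']\ge0$. The term $\varrho_i$
is the conditional mean of the remainder of $F$, so $|\varrho_i|\le Ct^{-3/2}k$
with $C$ independent of $A$ and $B$.

Choose $A_0$ large, and then $B_0$ large, so that
$Ck+A_0\mathcal NH_0-B_0F'\le-k$ on $\mathbb R$. Let $t_*$ be a large constant.
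For $t\ge t_*$, the drift (\ref{drift}) is at most $0$ if $(A,B)=(A_0,B_0)$, and
at least $-\widehat\pi_i$ if $(A,B)=(-A_0,-B_0)$.

The tails of $H_0$ dominate those of $F$. So there is $x_0=c\sqrt n+O(1)$ such
that $U(t_*,\cdot)\ge I_{[c\sqrt n,\infty)}$ if $A>0$, and
$U(t_*,\cdot)\le I_{[c\sqrt n,\infty)}$ if $A<0$. Moreover, uniformly in $c$,
\begin{equation}\label{start}
U(t_*+n,0)=F(-c+BL/\sqrt n)+O(n^{-1/2}).
\end{equation}
Sum (\ref{drift}) along the process $U(t_*+n-i,S_i)$. The first choice of
$(A,B)$ gives $\Delta_n^*(c)\le CL/\sqrt n$. The second, together with
(\ref{rect}), gives $\Delta_n^*(c)\ge-CL/\sqrt n$. \done

\subsection{Proof of sharpness (Theorem \ref{t-sharp})}

\textbf{The arms.} For each $\sigma\in\{\lo,\hi\}$ take a centered two-point law
of variance $\sigma^2$, so skewed that
\[
E(X^+)^3/\hi^2>E(X^-)^3/\lo^2 .
\]
Choose a finite symmetric set that contains both supports, $0$, and a point
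beyond $\hi$. Mix each law with a small amount of a law that has the same mean
and variance and charges every point of this set. The inequality persists. Let
$\Theta_0$ consist of the two resulting laws and their reflections.

At $(t,x)$, the \emph{skew rule} uses variance $\hi^2$ if $w>0$ and $\lo^2$
otherwise, and it uses the reflected law exactly when $p<0$. Let $Q^*$ be the
measure obtained by applying the rule at $(t_i,S_i)$. Then $\Pi(Q^*)=0$.

The slopes of $G^{-1}$ lie in $[2/\hi^2,2/\lo^2]$. So for $p\ge0$,
\[
\int_0^y(y-s)[G^{-1}(v+ps)-G^{-1}(v)]\,ds\ge
\frac p3\Big(\frac{(y^+)^3}{\hi^2}-\frac{(y^-)^3}{\lo^2}\Big),
\]
and symmetrically for $p<0$. Hence there is $c_1>0$ such that, under the rule,
\begin{equation}\label{gain}
ER(t,x,X)\ge c_1|p(t,x)|-C\sup_{|y|\le C}|p(t,x+y)-p(t,x)| .
\end{equation}
For $1$-Lipschitz $f$ the last term is $O(t^{-1-\alpha/2})$.

\medskip\noindent\textbf{(a)} Normalize $\Lip(\varphi)=1$ and fix an integer
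$t_*$. Since $\varphi'$ is uniformly continuous and
$f'=\varphi'(\cdot/\sqrt n)$, both $Ef(S_n)$ and $Eu(t_*+1,S_{n-t_*})$ equal
$Ef(S_{n-t_*})+o(1)$. Also $u(n+1,0)-u(n,0)\to0$. So (\ref{step}) and
(\ref{gain}) give, under $Q^*$,
\[
\sqrt n\,\Delta_n(\varphi)\ge c_1\sum_{t_i>t_*}E|p_i|-Ct_*^{-\alpha/2}-o(1).
\]
By scaling, $p(t,x)=n^{-1}p^\varphi(t/n,x/\sqrt n)$, where
$p^\varphi=\partial_x\partial_tT_t\varphi$. If $p^\varphi(t,\cdot)\equiv0$, then
the Lipschitz function $T_t\varphi$ has constant second derivative, and so is
affine. This cannot happen for all small $t$. Hence there are a closed interval
$I\subset(0,1/2)$ of positive length and a nonzero Lipschitz $g\ge0$ with
$|p^\varphi(t,\cdot)|\ge g$ for $t\in I$. By (\ref{transfer}),
\[
Eg(S_i/\sqrt n)\ge-T_{i/n}(-g)(0)-o(1).
\]
By the strong maximum principle, the right side is bounded away from zero for
$t_i/n\in I$. So $\sum_{t_i>t_*}E|p_i|$ has a positive lower limit that does not
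depend on $t_*$. Take $t_*$ large.

\medskip\noindent\textbf{(b)} Let $D\ge9$ be a large integer and $\varepsilon>0$
a small number, both to be chosen. Put
\begin{equation}\label{scales}
\lambda_j=n^{1/4}D^{-j},\qquad J=\lfloor L/(8\log D)\rfloor ,
\end{equation}
so that $\lambda_J\ge n^{1/8}$. With $\eta=\varepsilon/\sqrt L$, define a
nonlinear variant of a Riesz product by
\[
g_0=0,\qquad g_j(x)=g_{j-1}(x)+\eta\,(1-g_{j-1}(x)^2)\cos(x/\lambda_j).
\]
By induction, $|g_j|\le1$, and $g_j-g_{j-1}$ is a trigonometric polynomial whose
frequencies have absolute value in $[1/(2\lambda_j),2/\lambda_j]$. Let $f_j$ be
the primitive of $g_j$ with mean zero, and let $f=f_J$. It is bounded and
$1$-Lipschitz. The inequalities of Bernstein and Bohr\footnote{If all
frequencies of $g$ are at most $\omega$ in absolute value, then
$\|g'\|_\infty\le\omega\|g\|_\infty$. If all are at least $\omega$, then its
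primitive with mean zero is bounded by $\frac\pi{2\omega}\|g\|_\infty$.} give
$\|f_j''\|_\infty\lesssim\eta/\lambda_j$ and
$\|f-f_j\|_\infty\lesssim\eta\lambda_{j+1}$. Therefore
\begin{equation}\label{near}
\|u(t,\cdot)-f_j\|_\infty\lesssim\eta\,(t/\lambda_j+\lambda_{j+1}),\qquad0\le j\le J,
\end{equation}
with constants independent of $D$.

\smallskip\noindent Step 1: Marginal value stays small. If
$\lambda_{j+1}\le\sqrt t\le\lambda_j$, then (\ref{near}) shows that Lemma
\ref{l-reg}(3) applies with $\omega=C\eta$ and with $\ell$ the tangent to $f_j$
at $x$. If $\sqrt t\ge\lambda_0$, it applies with $\ell=0$, because
$|f|\lesssim\eta\lambda_1$. Thus $|h_0|\lesssim\eta$, and
$|w|\lesssim\eta/\sqrt t$ for $t\ge\lambda_{J+1}^2$. By Lemma \ref{l-energy},
$Eh_i^2\lesssim\varepsilon^2+1/L$ under $Q^*$ whenever $t_i\ge\lambda_{J+1}^2$.
Fix $\varepsilon$ so that $Q^*(|h_i|\le1/2)\ge1/2$ for all such $i$.

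\smallskip\noindent Step 2: Each scale yields a gain. Let $1\le j\le J$ and
$t=t_i\in[\lambda_j^2/D,2\lambda_j^2/D]$. The function $u(t,\cdot)-f_j$ is
$O(\eta\lambda_j/D)$, and its second derivative is $O(\eta\sqrt D/\lambda_j)$.
By interpolation,
\[
\|h(t,\cdot)-g_j\|_\infty\lesssim\eta D^{-1/4}.
\]
Suppose that $|h(t,x)|\le1/2$, and let $x_0$ be a point of
$2\pi\lambda_j\mathbb Z$ nearest to $x$. On
$[x_0-\pi\lambda_j,x_0+\pi\lambda_j]$, the function $g_{j-1}$ varies by
$O(\eta/D)$ and satisfies $|g_{j-1}|\le2/3$. Hence
\[
h(t,x_0+\pi\lambda_j)-2h(t,x_0)+h(t,x_0-\pi\lambda_j)
\le-2\eta+C\eta D^{-1/4}\le-\eta
\]
for $D$ large. Fix such a $D$. Then $|p(t,\cdot)|\gtrsim\eta/t$ at some point of
this interval. The H\"older bound of Lemma \ref{l-reg} holds with
$\omega=C\eta$. So there are a constant $c_2>0$ and a radius
$\rho\asymp\sqrt t$ such that every such $x$ lies within $C\rho$ of
\[
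Z=\{z\in\rho\mathbb Z:\ |p(t,\cdot)|\ge c_2\eta/t\text{ on }(z-\rho,z+\rho)\}.
\]
Step 1 and Lemma \ref{l-doubling}(2) give $Q^*(|p_i|\ge c_2\eta/t_i)\gtrsim1$.
Summing over $i$ and $j$, we get $\sum E|p_i|\gtrsim\eta J\gtrsim\sqrt L$. Now use
(\ref{identity}) and (\ref{gain}).

\medskip\noindent\textbf{(c)} Return to (\ref{drift}), and apply the skew rule
to the function $x\mapsto F(\xi)$. For it, $p=-\frac12t^{-3/2}(\xi F')'$. The
function $(\xi F')'$ vanishes only at $-\hi$ and $\lo$. It is Lipschitz, and its
derivative has Gaussian decay. We have $\widehat\pi_i=0$, and (\ref{gain}) bounds
$\varrho_i$ from below. With $A=-\varepsilon$, the drift is therefore at least
\[
t^{-3/2}\big\{\tfrac12c_1|(\xi F')'|-\varepsilon\mathcal NH_0-BF'\big\}
-O_{A,B}(t^{-2}k).
\]
The set $\{\mathcal NH_0\ge0\}$ is compact and contains neither zero of
$(\xi F')'$. Choose $\varepsilon>0$ small, and then $B>0$ small. The expression
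in braces is then at least a positive multiple of $k$, so the drift is
nonnegative for large $t$. Summing as before and using (\ref{start}) gives
\[
\liminf_n\sqrt n\,\Delta_n^*(c)/L\ge BF'(-c)>0 .
\]

\medskip\noindent\textbf{(d)} For $\kappa\le6$ this follows from (b), because
$\Theta_0\subset\Theta_\gamma$ for large $\gamma$. Let $\kappa>6$. We use the
scales (\ref{scales}) with a new $D\ge9$. Constants do not depend on $D$ until it
is fixed in Step 3.

\smallskip\noindent Step 1: One well. Put $C_2=8^\kappa C_1$ and
\[
\psi=\frac{\frac12\tau(\cdot/2)-C_2\tau}{1+C_2},\qquad
\chi=\frac{\frac12\tau(\cdot/8)}{1+C_2}.
\]
Then $\psi$ is $1$-Lipschitz and supported in $[-2,2]$, and $\psi(1)>0$. Also
\[
-C\Gamma\le\psi\le\psi+\chi\le(\tau(\cdot/8)-C_2\tau)/(1+C_2).
\]
By (\ref{selfsim}) and Lemma \ref{l-doubling}(1),
\begin{equation}\label{well0}
|T_t\psi(x)|+|T_t(\psi+\chi)(x)|\lesssim t^{-\kappa/2}K(x/\sqrt t),\qquad t\ge64 .
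\end{equation}
For bounded $t$, use instead the tail bound
$|T_t\psi(x)|\lesssim\exp\{-((|x|-2)^+)^2/(2\hi^2t)\}$. Together with Lemma
\ref{l-reg}(3), these estimates give
\begin{equation}\label{well}
|T_t\psi(x)|+t\,|\partial_x^2T_t\psi(x)|\lesssim t^{-\kappa/2}K(x/\sqrt t)
\qquad\text{if }t\ge1\text{ or }|x|\ge3 .
\end{equation}

\smallskip\noindent Step 2: Many wells. Put $r=L^{1/\kappa}$ and
$\delta_j=\lambda_j/r$. For $j=1,\dots,J$ in turn, define the centers
\[
Z_j=\{z\in2\lambda_j\mathbb Z:\ \dist(z,Z_k)\ge\sqrt{\lambda_k\lambda_j}+6\delta_k
\text{ for all }1\le k<j\}.
\]
For $z\in Z_j$ let $\psi_z=\delta_j\psi((\cdot-z)/\delta_j)$ and
$u^z(t,\cdot)=T_t\psi_z$. The $\psi_z$ have disjoint supports, so
$f=\sum_j\sum_{z\in Z_j}\psi_z$ is bounded and $1$-Lipschitz.

Say that $z\in Z_j$ is \emph{close} to $(t,x)$ if
\[
\lambda_j>\sqrt t\quad\text{and}\quad|x-z|<\tfrac12(\lambda_j\sqrt t)^{1/2}+3\delta_j .
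\]
By the spacing of the centers, at most one is close to a given point. For any
other center, the rescaled form of (\ref{well}) applies. With
$a_j=\lambda_j/\sqrt t$, it reads
\begin{equation}\label{wellz}
|u^z|+t|u^z_{xx}|\lesssim r^{-1-\kappa}\sqrt t\;a_j^{1+\kappa}K((x-z)/\sqrt t).
\end{equation}
The sum of $K((x-z)/\sqrt t)$ over the centers in $Z_j$ that are not close is
$O(1/a_j)$ if $a_j\le1$. It is $O(a_j^{-\kappa-2})$ if $a_j>1$. Since
$\sum_j\min\{a_j^\kappa,1/a_j\}\lesssim1$,
\begin{equation}\label{far}
\sum_{z\text{ not close}}\big(|u^z|+t|u^z_{xx}|\big)\lesssim r^{-1-\kappa}\sqrt t .
\end{equation}
Let $\bar u=\sum_zu^z$. As $G$ is subadditive and Lipschitz, and at most one
center is close,
\[
0\le\bar u_t-G(\bar u_{xx})=\sum_zG(u^z_{xx})-G\Big(\sum_zu^z_{xx}\Big)
\lesssim r^{-1-\kappa}t^{-1/2}.
\]
Comparison now gives
\begin{equation}\label{superpose}
0\le\bar u-u\lesssim r^{-1-\kappa}\sqrt t .
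\end{equation}

\smallskip\noindent Step 3: The wells are avoided. Let $Q$ be any measure that
satisfies (\ref{mom}) and $\Pi(Q)=0$. Put
$\chi_j=\sum_{z\in Z_j}\delta_j\chi((\cdot-z)/\delta_j)$. Subadditivity,
(\ref{well0}) and (\ref{superpose}) give, at time $s=\lambda_j^2$,
\[
T_s(f+\chi_j)\le\bar u(s,\cdot)+C\delta_jr^{-\kappa}\le T_sf+C\delta_j/L .
\]
Apply $T_{n-s}$. Then (\ref{transfer}) for $f+\chi_j$, and (\ref{crude}) for $f$,
yield $E\chi_j(S_n)\lesssim\delta_j/L+L$. Hence
\begin{equation}\label{hit}
Q(\dist(S_n,Z_j)\le7\delta_j)\lesssim1/L .
\end{equation}

Call $x$ \emph{$\rho$-free} if $\dist(x,Z_k)\ge2\sqrt{\lambda_k\rho}+6\delta_k$
for every $k\in\{1,\dots,J\}$ with $\lambda_k\ge D\rho$. Let
$\rho\ge\max\{\sqrt{t_i},n^{1/9}\}$. If $S_i$ is not $\rho$-free, then either
$|S_n-S_i|>\sqrt D\rho$ or, for one of these $k$,
\[
\dist(S_n,Z_k)\le3\sqrt{\lambda_k\rho}+6\delta_k
\le\max\{7\delta_k,\ 21\sqrt{\lambda_k\rho}\}.
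\]
By Chebyshev's inequality, (\ref{hit}) and Lemma \ref{l-doubling}(3),
\[
Q(S_i\text{ is not $\rho$-free})\lesssim D^{-1}+J/L+D^{-\nu/2}+Jn^{-1/10}.
\]
Since $J/L\le1/\log D$, we can fix $D$ so that this probability is at most $1/4$
for large $n$.

\smallskip\noindent Step 4: Jumping to a rim. Fix $\varepsilon\in(0,1/2)$ with
$\hi\sqrt{2\varepsilon}\le\psi(1)/2$. Call $(t,x)$ \emph{favorable} if
$t\in[\varepsilon\delta_j^2,2\varepsilon\delta_j^2]$ for some $1\le j\le J$, and
$x$ is both $\lambda_j$-free and $\sqrt t$-free.

At such a point, take $z\in2\lambda_j\mathbb Z$ with
$z-x\in[\lambda_j,3\lambda_j)$. Since $x$ is $\lambda_j$-free and $D\ge9$, we have
$z\in Z_j$. Put $y=z+\delta_j-x\asymp r\delta_j$. Then
\[
u(t,x+y)\ge f(z+\delta_j)-\hi\sqrt t\ge\tfrac12\psi(1)\delta_j .
\]
Since $x$ is $\sqrt t$-free, a center in $Z_k$ can be close to a point of
$\mathcal C(t,x)$ only if $\lambda_k<D\sqrt t$. In that case $\delta_k^2\le t/2$,
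so (\ref{wellz}) holds for this center too, with $a_k\lesssim1$. With (\ref{far})
and (\ref{superpose}), this gives $|u|\lesssim r^{-1-\kappa}\sqrt t$ on
$\mathcal C(t,x)$. By Lemma \ref{l-reg}(3),
$|u|+|h|y+|w|y^2\lesssim r^{1-\kappa}\delta_j$ at $(t,x)$. Therefore
\[
R(t,x,y)\gtrsim\delta_j .
\]

Define $Q$ as follows. If $(t_i,S_i)$ is not favorable, use the skew rule. If it
is favorable, let $\sigma^2$ be the variance that the rule prescribes. Use the
rule with probability $1-1/y$, and with probability $1/y$ use the centered law on
$\{y,-\sigma^2/y\}$. That law has variance $\sigma^2$, puts mass
$\sigma^2/(\sigma^2+y^2)$ on $y$, and has third absolute moment at most
$\hi^2y+1$. So $Q\in\cP(\Theta_\gamma)$ for a $\gamma$ that depends only on $\lo$
and $\hi$, and $\Pi(Q)=0$.

By (\ref{gain}) and (\ref{R}), there is $c_3>0$ such that
\[
E[R_i|\cG_i]\ge c_3r^{-3}\delta_j^{-2}I_{\{(t_i,S_i)\text{ favorable}\}}
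-Ct_i^{-1-\alpha/2}.
\]
For each $j$, the number of indices with
$t_i\in[\varepsilon\delta_j^2,2\varepsilon\delta_j^2]$ is of order $\delta_j^2$.
By Step 3, each of them is favorable with probability at least $1/2$. Thus
(\ref{identity}) gives
\[
\sqrt n\,\Delta_n(\varphi_n)\ge C^{-1}Jr^{-3}-C\gtrsim L^{1-3/\kappa},
\]
where $\varphi_n(x)=f(\sqrt n\,x)/\sqrt n$. \done

\subsection{Bounds for the exponent}\label{a-kappa}

The first two inequalities in (\ref{kappa}) are in Armstrong and Trokhimtchouk
(2010, Section 3), where $\kappa/2$ is the exponent $\alpha^+$ of the maximal
Pucci operator. For the third, suppose that $\hi>\lo$, and define $k>0$ by
$(k+1)(2k+1)=\hi^2/\lo^2$. Rescale space so that $\hi^2=k/2$. Let $H=1-\xi^2$ for
$\xi^2\le k/(k+1)$, and continue $H$ as a multiple of $|\xi|^{-2k}$. Then $H'$ is
Lipschitz, and
\[
kH+\xi H'+\sigma^2H''\le0,
\]
with $\sigma=\hi$ on the inner interval and $\sigma=\lo$ outside it. So
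$-t^{-k/2}H(x/\sqrt t)$ is a subsolution of (\ref{pde}). Since $\Gamma\le CH$,
comparison gives $t^{-\kappa/2}\Gamma(0)\le Ct^{-k/2}$ for $t\ge1$. Hence
$\kappa\ge k$. \done

\section{Appendix: Proofs for bandits}\label{a-bandit}

\subsection{The switching curve}\label{a-curve}

Let $\varphi$ be S-shaped, $u(t,\cdot)=T_t\varphi$ and $v=u_t$. We claim that
\begin{equation}\label{sturm}
v(t,x)^-\,v(t,y)^+=0\qquad\text{for }t>0\text{ and }x<y .
\end{equation}
It suffices to prove this for the smooth approximations used in Lemma
\ref{l-reg}. Let $\varphi_\varepsilon$ be the convolution of $\varphi$ with the
normal density of variance $\varepsilon$. Then $\varphi_\varepsilon''(x)$ has the
sign of
\[
\int e^{(x-c)(z-c)/\varepsilon}\,e^{-(z-c)^2/(2\varepsilon)}\,\varphi''(dz).
\]
This integral is nonincreasing in $x$, because $(z-c)\varphi''(dz)\le0$. So
(\ref{sturm}) holds at time zero.

The approximating $v$ is bounded and solves $v_t=av_{xx}$. Run independent
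diffusions $Y$ and $Y'$ from $x$ and $y$, with generator
$a(t-s,\cdot)\partial_x^2$ at time $s$. The processes $v(t-s,Y_s)^-$ and
$v(t-s,Y_s')^+$ are independent bounded nonnegative submartingales. Their product
is therefore a submartingale. It vanishes when the diffusions meet, and it
vanishes at $s=t$ if they have not met. Optional stopping proves (\ref{sturm}).

Put $b(t)=\sup\{x:v(t,x)>0\}$, with $\sup\emptyset=-\infty$. This function is
lower semicontinuous. By (\ref{sturm}) it is a switching curve, since $v$ and
$u_{xx}$ have the same sign. For any switching curve, the volatility $\sigma$ in
(\ref{sde}) satisfies $\frac12\sigma^2u_{xx}=G(u_{xx})$ at $(1-s,W_s^b)$. By
It\^o's formula, $u(1-s,W_s^b)$ is a martingale on $[0,1)$. Letting $s\uparrow1$
gives $T_1\varphi(0)=E[\varphi(W_1^b)]$. \done

\subsection{Proof of Theorems \ref{t-value} and \ref{t-strategy}}

The set $\{P^s\}$ satisfies (\ref{mom}) and (\ref{rect}), and outcomes are
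bounded. So Theorem \ref{t-value} follows from Theorems \ref{t-clt}(i) and
\ref{t-sharp}(a), with the laws in $\Theta_0$ as the arms.

Both strategies in Theorem \ref{t-strategy} have $\Pi(P^{s^n})=0$. By
(\ref{identity}), with $\Lip(\varphi)=1$,
\[
\sqrt n\,|U_n(s^n)-T_1\varphi(0)|\le C+\sum_{i<n}E|R_i| .
\]
Parts (i) and (iii) of Appendix \ref{a-proof} bound the sum by $C$ for S-shaped
$\varphi$, and by $C\sqrt{\log n}$ in general. Theorem \ref{t-clt} gives the same
bounds for $\sqrt n\,|V_n-T_1\varphi(0)|$. \done

\end{document}
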